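\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\bmu}{\bar\mu}

\begin{document}
\title{Sharp asymptotics for the mixing time of random walk\\ on dynamical random cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
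\maketitle

\begin{abstract}
A walker jumps along the open edges of the torus $(\Z/n\Z)^d$, while the edges follow the random cluster Glauber dynamics at rate $\mu$. Lelli and Stauffer showed that for small $p$ the pair mixes in time of order $n^2/\mu$. We prove that, in the whole subcritical regime and uniformly in $\mu$, the $\epsilon$-mixing time equals $(\tau(\epsilon)n^2+O(\log n))/D(\mu)$. Here $D(\mu)$ is the diffusion constant of the walker and $\tau(\epsilon)$ is the $\epsilon$-mixing time of the heat equation on the unit torus. For arbitrary $p$ and $q$ we prove a similar formula, with an error governed by the mixing time of the environment. When $q\le1$ we also obtain the upper bound of order $n^2/\mu$ for every $p$. The proof reduces the chain to one eigenvalue for each Fourier frequency.
\end{abstract}

\section{Introduction}
Let $\T=(\Z/n\Z)^d$ with $n\ge3$, and let $E$ be its edge set. We identify a configuration $\eta\in\{0,1\}^E$ with its set of open edges. For $p\in(0,1)$ and $q>0$, the random cluster measure $\nu=\nu_n$ is given by
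\[
 \nu(\eta)\propto p^{|\eta|}(1-p)^{|E|-|\eta|}q^{\#\{\text{clusters of }\eta\}}.
\]
Let $\rho_e(\eta)$ be the conditional probability that $e$ is open given the other edges. It equals $p$ if an open path avoiding $e$ joins the endpoints of $e$, and it equals $\hat p=p/(p+(1-p)q)$ otherwise. We write $p_{\min}$ and $p_{\max}$ for the smaller and the larger of $p,\hat p$.

In the \emph{environment} $(\eta_t)$, each edge $e$ is updated at rate $\mu$, and an update leaves it open with probability $\rho_e$. The \emph{walker} $(X_t)$ proposes a uniformly chosen neighbor at rate $1$, and moves there if the connecting edge is open. The \emph{full system} $Z_t=(X_t,\eta_t)$ is reversible with respect to $U\times\nu$, where $U$ is uniform on $\T$. Let $\Delta(t)$ be its total variation distance from $U\times\nu$ at time $t$, maximized over initial states. Let $T_\mix(\epsilon)=\inf\{t:\Delta(t)\le\epsilon\}$, and let $T_\rel$ be the inverse of its spectral gap. Throughout, $\mu$ may depend on $n$, and $\bmu=\min\{\mu,1\}$.

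Lelli and Stauffer~\cite{LS} proved that $T_\mix(1/4)\le Cn^2/\bmu$ when $p$ is small enough in terms of $d$ and $q$.\footnote{They write $n^2/\mu$. Since the walker jumps at rate at most $1$, this is to be read for bounded $\mu$.} They gave a lower bound of the same order, and predicted that the upper bound holds for all subcritical $p$. We prove this prediction in a much sharper form, which identifies the leading constant and the limit profile.

Let $\cC_x$ be the cluster of $x$, and let $p_c^q$ be the critical probability on $\Z^d$ for $q\ge1$. We call $(p,q)$ \emph{subcritical} if $q\ge1$ and $p<p_c^q$, or if $q<1$ and
\begin{equation}\label{eq:moments}
 \sup_n\nu_n\big[|\cC_0|^r\big]<\infty\quad\text{for every }r\ge1 .
\end{equation}
For $q<1$ sharpness of the phase transition is not known, so we take~\eqref{eq:moments} as the definition. It holds whenever $\hat p<p_c^1$, and hence for all small $p$. The limit profile is expressed through the heat kernel of the unit torus:
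\[
 h_s(u)=\sum_{m\in\Z^d}e^{-4\pi^2|m|^2s}e^{2\pi i m\cdot u},\qquad
 \Phi(s)=\frac12\int_{[0,1]^d}|h_s(u)-1|\,du .
\]
The function $\Phi$ decreases strictly from $1$ to $0$, and we put $\tau=\Phi^{-1}$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $(p,q)$ be subcritical. There are a function $D=D(\mu)$ and constants $c,C>0$, all depending only on $d,p,q$, such that $c\bmu\le D\le C\bmu$ and the following holds. For every $\epsilon\in(0,1)$ there are $C_1,n_0$, depending only on $d,p,q,\epsilon$, such that for all $n\ge n_0$ and all $\mu>0$,
\[
 \Big|T_\mix(\epsilon)-\tau(\epsilon)\frac{n^2}{D}\Big|\le C_1\frac{\log n}{\bmu},
 \qquad
 \Big|T_\rel-\frac{n^2}{4\pi^2D}\Big|\le C_1\frac{\log n}{\bmu}.
\]
Moreover, for every $s_0>0$, uniformly in $s\ge s_0$ and $\mu>0$,
\[
 \Delta(sn^2/D)=\Phi(s)+O(n^{-2}\log n).
\]
\end{theorem}

In particular, there is no cutoff. The next result describes $D$. For the stationary full system, let $Y_t\in[-n/2,n/2]^d$ be the representative of $X_t-X_0$, where a coordinate equal to $\pm n/2$ receives an independent fair sign. Let $V_n(t)=\E[(Y_t\cdot e_1)^2]$, where $e_1,\dots,e_d$ is the standard basis.

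\begin{theorem}\label{thm:D}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[(i)]
\item $\limsup_{n\to\infty}|V_n(t)-2D(\mu)t|\le C$ for all $t,\mu>0$.
\item $D$ is nondecreasing and concave, and $D(\mu)/\mu$ has a limit $D_0\in(0,\infty)$ as $\mu\to0$.
\item As $p\to0$ with $d,q$ fixed, $\displaystyle D(\mu)=(1+O(p))\,\frac{p}{2q}\,\frac{\mu}{1+d\mu}$, uniformly in $\mu>0$.
\end{enumerate}
\end{theorem}

Thus $T_\mix(\epsilon)\sim\tau(\epsilon)n^2/(D_0\mu)$ whenever $\mu(n)\to0$, at any speed.

\subsection{Beyond the subcritical regime}
Let $\Delta_\env(t)$ be the worst-case total variation distance of the environment alone, and set
\[
 t_*=\inf\{t:\Delta_\env(t)\le n^{-d-2}\}.
\]
Write $(\theta_x\eta)(e)=\eta(e+x)$, $\theta_j=\theta_{e_j}$ and $b_j=\{0,e_j\}$. Let $\partial_eg$ be the value of $g$ with $e$ open minus its value with $e$ closed, and let $\cD(g)=\sum_e\nu[\rho_e(1-\rho_e)|\partial_eg|^2]$. For $v\in\R^d$ put
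\begin{equation}\label{eq:var}
 Q(v)=\min_{\chi:\{0,1\}^E\to\R}\Big\{\mu\cD(\chi)+\frac1{2d}\sum_{j=1}^d\nu\big[\eta(b_j)(v_j+\chi\circ\theta_j-\chi)^2\big]\Big\}.
\end{equation}
This quadratic form is invariant under permutations and sign changes of the coordinates. Hence $Q(v)=D_n|v|^2$ for a number $D_n\le1$, the diffusion constant of the finite torus.

\begin{theorem}\label{thm:all}
For every $d\ge1$ and $\epsilon\in(0,1)$ there are $C_2,n_0$, depending only on $d$ and $\epsilon$, such that for all $p\in(0,1)$, $q>0$, $\mu>0$ and $n\ge n_0$,
\[
 \big|D_nT_\mix(\epsilon)-\tau(\epsilon)n^2\big|+\Big|D_nT_\rel-\frac{n^2}{4\pi^2}\Big|\le C_2(t_*+\log n).
\]
\end{theorem}

A term involving the environment is necessary. Indeed, $D_n\ge c\bmu$ always holds (Lemma~\ref{lem:lower}), whereas for $d\ge2$, large $q$ and $p=p_c^q$ the environment mixes exponentially slowly; see~\cite{GS}.

For $q\ge1$, let $\nu_r^0$ and $\nu_r^1$ be the free and wired measures on $\Lambda_r=[-r,r]^d$. We say that \emph{weak spatial mixing} holds if
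\begin{equation}\label{eq:wsm}
 \nu_r^1(b_1\text{ is open})-\nu_r^0(b_1\text{ is open})\le Ce^{-cr}\quad\text{for all }r\ge1.
\end{equation}
This is immediate if $q=1$ or $d=1$. It is known for all $p<p_c^q$, as a consequence of~\cite{DRT}. It is also known for all $p\ne p_c^q$ if $d=2$ or $q=2$, and for all $p$ close to $1$; see~\cite[Section~1.1]{GS}.

\begin{corollary}\label{cor:all}
Suppose that $q<1$ and $p\in(0,1)$ is arbitrary, or that $q\ge1$ and~\eqref{eq:wsm} holds.
\begin{enumerate}[(i)]
\item There is $C=C(d,p,q)$ such that $T_\mix(1/4)\le Cn^2/\bmu$ for all $n\ge3$ and $\mu>0$.
\item If $\mu n^2/\log n\to\infty$, then $T_\mix(\epsilon)\sim\tau(\epsilon)n^2/D_n\sim4\pi^2\tau(\epsilon)T_\rel$.
\item If $q\ge1$ and $\mu$ is fixed, then $D_n$ converges to a positive limit.
\end{enumerate}
\end{corollary}

We do not know whether the factor $\log n$ in Theorem~\ref{thm:main} can be removed. Outside the subcritical regime, our results give exact asymptotics only when $t_*=o(n^2)$.

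\subsection{Related works}
\emph{Dynamical percolation.} For $q=1$, Peres, Stauffer and Steif~\cite{PSS} found the order $n^2/\mu$ for all $p<p_c^1$, and proved an invariance principle on $\Z^d$ for fixed $\mu$. The supercritical torus was studied in~\cite{PSoS}, and Hermon and Sousi~\cite{HS} compared the full system with simple random walk on general graphs. Zuo and Peres~\cite{ZP} recently obtained sharp bounds on the diffusion constant in high dimensions. They use the infinite-volume version of~\eqref{eq:var}, which goes back to Kipnis and Varadhan~\cite{KV}. For $q=1$ they prove the monotonicity and concavity in Theorem~\ref{thm:D}(ii), and we follow their argument. Our cluster average in Section~\ref{sec:sub} is a periodic version of their barycenter test function. To our knowledge, Theorem~\ref{thm:main} is new even for $q=1$.

\emph{Dynamical random cluster.} Apart from~\cite{LS}, the walk has been studied by Galanis, Goldberg and Mifsud~\cite{GGM} on random regular graphs, for $\mu$ at least of order $\log n$. Rapid mixing of the environment alone is known under weak spatial mixing~\cite{MO,HSp,GS} and for $q\le1$~\cite{CCCYZ}. Section~\ref{sec:env} recalls the form of these results that we need.

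\emph{Spectral methods.} Splitting a translation invariant operator by frequency is the classical Bloch wave method. Fourier and spectral gap techniques have been applied to walks that depend weakly on a Markovian environment, for instance in~\cite{BMP,ABF}. Here the dependence is strong, and reversibility replaces the small parameter.

\subsection{Proof overview}
The generator commutes with simultaneous translations of the walker and the environment, so it splits into blocks indexed by frequencies $k$. In each block at most one eigenvalue, $\lambda_k$, lies below the spectral gap of the environment. Up to a negligible error, the chain is then a composition of three steps: run for time $2t_*$, apply a convolution on $\T$ determined by the $\lambda_k$, and run for time $t_*$ from a fresh stationary environment. Markov kernels contract total variation, so only the convolution matters. This takes care of the worst initial state.

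It remains to show that $\lambda_k\approx D|k|^2$. In general this follows from~\eqref{eq:var}, with an error that is too large when $\mu$ is very small. In the subcritical regime we instead read $\lambda_k$ off the displacement of the walker at two times of order $(\log n)/\mu$. Over such times the motion is local, which lets us compare tori of different sizes and construct $D$.

\subsection{Organization of the paper}
Section~\ref{sec:setup} introduces the decomposition, and Section~\ref{sec:profile} turns eigenvalue estimates into mixing estimates. Theorem~\ref{thm:all} is proved in Section~\ref{sec:general}. Section~\ref{sec:env} concerns the environment alone, and Section~\ref{sec:sub} contains the subcritical estimates. Theorems~\ref{thm:main} and~\ref{thm:D} are completed in Section~\ref{sec:complete}, and Corollary~\ref{cor:all} in Section~\ref{sec:cor}. The constants $c,C$ and those implicit in $O(\cdot)$ never depend on $n,\mu,t$ or $k$. Before Section~\ref{sec:env}, they do not depend on $p$ or $q$ either.

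\section{Spectral setup}\label{sec:setup}
\subsection{Fourier blocks}
We work in complex $L^2(U\times\nu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $P_t$ be the semigroup of the full system and $\cE$ its Dirichlet form. Let $\kappa$ be the spectral gap of the environment, so that $\mu\cD(g)\ge\kappa\,\mathrm{Var}_\nu(g)$. The standard inequality $e^{-\kappa t}\le2\Delta_\env(t)$ gives
\begin{equation}\label{eq:tstar}
 e^{-\kappa t_*}\le2n^{-d-2},\qquad \kappa t_*\ge\log n\ge1 .
\end{equation}

Let $\T^*=\frac{2\pi}n\Z^d\cap(-\pi,\pi]^d$. For $k\in\T^*$ put $w_k(x,\eta)=e^{ik\cdot x}$, and let $H_k$ be the space of functions $f(x,\eta)=e^{ik\cdot x}g(\theta_x\eta)$. These are the joint eigenspaces of the simultaneous translations. They form an orthogonal decomposition of $L^2(U\times\nu)$ that is preserved by $P_t$. For such $f$ we have $\|f\|^2=\nu(|g|^2)$, $\langle f,w_k\rangle=\nu(g)$ and
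\begin{equation}\label{eq:form}
 \cE(f)=\mu\cD(g)+\frac1{2d}\sum_{j=1}^d\nu\big[\eta(b_j)\,|e^{ik_j}g\circ\theta_j-g|^2\big].
\end{equation}
Let $\lambda_k$ be the smallest eigenvalue of minus the generator on $H_k$. Let $f_k$ be a corresponding unit eigenfunction, chosen so that $a_k=\langle f_k,w_k\rangle\ge0$. Note that $\lambda_0=0$, $a_0=1$, and $0<\lambda_k\le\cE(w_k)\le|k|^2$ for $k\ne0$. Finally, put
\[
 \gamma_k(t)=\langle P_tw_k,w_k\rangle=\E\cos(k\cdot Y_t).
\]

\begin{lemma}[One slow mode per frequency]\label{lem:mode}
All other eigenvalues on $H_k$, counted with multiplicity, are at least $\kappa$. Moreover,
\[
 1-a_k^2\le\lambda_k/\kappa\qquad\text{and}\qquad 0\le\gamma_k(t)-a_k^2e^{-\lambda_kt}\le(1-a_k^2)e^{-\kappa t}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:form}, $\cE(f)\ge\kappa(\|f\|^2-|\langle f,w_k\rangle|^2)$ on $H_k$. Every two-dimensional subspace contains a unit vector orthogonal to $w_k$, so the min-max principle gives the first claim. Taking $f=f_k$ gives the bound on $a_k$. Expanding $w_k$ in eigenfunctions gives the bound on $\gamma_k$.
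\end{proof}

\subsection{The limit profile}
\begin{lemma}\label{lem:Phi}
The function $\Phi$ is $C^1$ on $(0,\infty)$, with $\Phi'<0$, $\Phi(0+)=1$ and $\Phi(\infty)=0$. For every $s_0>0$, uniformly in $s\ge s_0$,
\[
 \frac1{2n^d}\sum_{x\in\T}|h_s(x/n)-1|=\Phi(s)+O(n^{-2}).
\]
\end{lemma}
\begin{proof}
The two limits are clear. Since $h_s$ is analytic and nonconstant, $\{h_s=1\}$ is a null set. By dominated convergence, the heat equation and symmetry, $\Phi$ is $C^1$ with
\[
 \Phi'(s)=d\int_{\{h_s>1\}}\frac{\partial^2h_s}{\partial u_1^2}\,du .
\]
We have $h_s(u)=\prod_j\vartheta(u_j)$, where Jacobi's triple product formula gives
\[
 \vartheta(r)=\prod_{m\ge1}(1-z^{2m})(1+2z^{2m-1}\cos2\pi r+z^{4m-2}),\qquad z=e^{-4\pi^2s}.
\]
Thus $\vartheta$ is positive and even, and $\vartheta'<0$ on $(0,1/2)$. Fix $u_2,\dots,u_d$ and let $y=\prod_{j\ge2}\vartheta(u_j)$. Up to a null set, $\{u_1:h_s(u)>1\}$ is an interval $(-r,r)$ with $0\le r\le1/2$. The integral over $u_1$ is $2y\vartheta'(r)\le0$. It is negative when $y$ is close to $1$, which happens on a set of positive measure. Hence $\Phi'(s)<0$.

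Now let $G(u)=n^{-d}\sum_x|h_s(u+x/n)-1|$. This function has mean $2\Phi(s)$ and period $1/n$ in each coordinate. The second derivatives of $h_s$ are bounded for $s\ge s_0$, so the triangle inequality gives $G(u+v)+G(u-v)\ge2G(u)-C|v|^2$. Taking $u$ to be a maximum point, we get $G(u+v)\ge\max G-C|v|^2$ for all $v$. By periodicity, $\max G-\min G\le Cn^{-2}$.
\end{proof}

\section{From eigenvalues to mixing}\label{sec:profile}
Let $\cA=\{k\in\T^*:\lambda_k\le\kappa/2\}$, and note that $a_k^2\ge1/2$ on $\cA$. For $t\ge3t_*$ define
\[
 \beta_k^-=a_k^2e^{-\lambda_kt},\qquad\beta_k^+=a_k^{-2}e^{-\lambda_k(t-3t_*)}\qquad(k\in\cA),
\]
and $\beta_k^\pm=0$ for $k\notin\cA$. Let $\beta^\pm(x)=\sum_k\beta_k^\pm e^{ik\cdot x}$.

\begin{lemma}[Reduction to a convolution]\label{lem:reduce}
For all $t\ge3t_*$,
\[
 \tfrac12\|\beta^--1\|_{L^1(U)}-Cn^{-2}\le\Delta(t)\le\tfrac12\|\beta^+-1\|_{L^1(U)}+Cn^{-2}.
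\]
\end{lemma}
\begin{proof}
For the lower bound, start the walker at $0$ in a stationary environment. The density of $X_t$ with respect to $U$ is $\sum_k\gamma_k(t)e^{ik\cdot x}$. By Lemma~\ref{lem:mode} and~\eqref{eq:tstar}, $|\gamma_k(t)-\beta_k^-|\le e^{-\kappa t/2}\le2n^{-d-2}$ for every $k$. Summing over the $n^d$ frequencies proves the bound.

For the upper bound, put $s=t-t_*\ge2t_*$ and $Bf=\sum_k\beta_k^+\langle f,w_k\rangle w_k$. We claim that, in operator norm on $L^2$,
\begin{equation}\label{eq:factor}
 \|P_s-P_{t_*}BP_{t_*}\|\le Ce^{-\kappa t_*}.
\end{equation}
It suffices to check this on each $H_k$. If $k\notin\cA$, then $B$ vanishes there and $P_s$ has norm at most $e^{-\kappa s/2}\le e^{-\kappa t_*}$. If $k\in\cA$ and $f\in H_k$, then
\[
 P_{t_*}BP_{t_*}f=\beta_k^+\langle f,P_{t_*}w_k\rangle P_{t_*}w_k,\qquad
 \|P_{t_*}w_k-a_ke^{-\lambda_kt_*}f_k\|\le e^{-\kappa t_*},\qquad\beta_k^+\le2 .
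\]
So both $P_{t_*}BP_{t_*}f$ and $P_sf$ are within $Ce^{-\kappa t_*}\|f\|$ of $e^{-\lambda_ks}\langle f,f_k\rangle f_k$. This proves~\eqref{eq:factor}.

Start the full system from any state. Couple $\eta_{t_*}$ with a configuration $\eta'$ of law $\nu$, so that they differ with probability at most $n^{-d-2}$. The density $f$ of $(X_{t_*},\eta')$ with respect to $U\times\nu$ is at most $n^d$, so $\|f\|\le n^{d/2}$. By reversibility, \eqref{eq:factor} and~\eqref{eq:tstar}, the density of $Z_t$ is within $Cn^{-2}$ of $P_{t_*}BP_{t_*}f$ in $L^1$.

The function $BP_{t_*}f$ is the convolution of $\beta^+$ with the probability density $x\mapsto\nu[P_{t_*}f(x,\cdot)]$. Both this convolution and $P_{t_*}$ fix constants and contract $L^1$. Therefore $\|P_{t_*}BP_{t_*}f-1\|_1\le\|\beta^+-1\|_1$.
\end{proof}

\begin{proposition}\label{prop:profile}
Suppose that $D>0$, $R\ge1$ and $c_0\in(0,1]$ satisfy
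\begin{enumerate}[(a)]
\item $|\lambda_k-D|k|^2|\le RD|k|^4$ for all $k\in\T^*$ with $R|k|^2\le1/3$;
\item $\lambda_k\ge c_0D\min\{|k|^2,R^{-1}\log n\}$ for all $k\in\T^*$;
\item $Dt_*\le R$.
\end{enumerate}
Then, for $Dt\ge s_0n^2$ and with $C=C(d,c_0,s_0)$,
\begin{equation}\label{eq:profile}
 |\Delta(t)-\Phi(Dt/n^2)|\le C\Big(\frac R{Dt}+\frac1{n^2}\Big).
\end{equation}
Moreover, for $n\ge n_0(d,c_0,\epsilon)$ and with $C=C(d,c_0,\epsilon)$,
\[
 |DT_\mix(\epsilon)-\tau(\epsilon)n^2|\le CR,\qquad|DT_\rel-n^2/(4\pi^2)|\le CR .
\]
\end{proposition}
\begin{proof}
Put $S=Dt$. In proving~\eqref{eq:profile} we may assume that $S\ge2(d+2)R/c_0$, since the bound is trivial otherwise. Then $t\ge6t_*$ by (c). Also $\kappa\ge1/t_*\ge D/R$. We compare $\beta_k^\pm$ with $e^{-S|k|^2}$.

Suppose that $R|k|^2\le1/3$. By (a), $\frac23D|k|^2\le\lambda_k\le\frac43D|k|^2\le\kappa/2$, so $k\in\cA$. Lemma~\ref{lem:mode} gives $|a_k^{\pm2}-1|\le2\lambda_kt_*$, and $\lambda_kt_*\le\frac43R|k|^2$. Hence
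\[
 |\beta_k^\pm-e^{-\lambda_kt}|\le CR|k|^2e^{-S|k|^2/3},\qquad
 |e^{-\lambda_kt}-e^{-S|k|^2}|\le RS|k|^4e^{-2S|k|^2/3}.
\]
Suppose instead that $R|k|^2>1/3$. Since $\beta_k^\pm\le2e^{-\lambda_kt/2}$, (b) gives
\[
 \beta_k^\pm+e^{-S|k|^2}\le3e^{-c_0S|k|^2/2}+2n^{-c_0S/(2R)}\le9R|k|^2e^{-c_0S|k|^2/2}+2n^{-d-2}.
\]
In both cases,
\[
 |\beta_k^\pm-e^{-S|k|^2}|\le C\frac RS\,e^{-c_0S|k|^2/4}+2n^{-d-2}.
\]
As $S\ge s_0n^2$, these errors sum to at most $C(R/S+n^{-2})$. The frequencies in $\frac{2\pi}n\Z^d\setminus\T^*$ have $|k|\ge\pi$, and they contribute $O(n^{-2})$ to $\sum_ke^{-S|k|^2}$. Thus $|\beta^\pm(x)-h_{S/n^2}(x/n)|\le C(R/S+n^{-2})$ for all $x$. Lemmas~\ref{lem:Phi} and~\ref{lem:reduce} now give~\eqref{eq:profile}.

Let $\tau=\tau(\epsilon)$ and $s_0=\tau/2$. The error in~\eqref{eq:profile} is at most $CR/n^2$, and $\Phi'\le-c$ on $[\tau/2,2\tau]$. So there is a constant $A$ such that, if $AR\le\tau n^2/2$, then $\Delta(t)>\epsilon$ at $S=\tau n^2-AR$ and $\Delta(t)<\epsilon$ at $S=\tau n^2+AR$. If $AR>\tau n^2/2$, apply~\eqref{eq:profile} with $S$ a large multiple of $R$. For $n\ge n_0$ this gives $DT_\mix(\epsilon)\le CR$, which suffices because $n^2\le CR$.

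Finally, $1/T_\rel$ is the minimum of the $\lambda_k$ with $k\ne0$ and of the second eigenvalue on $H_0$. The latter is at least $\kappa\ge D/R$. By (b), $DT_\rel\le C(n^2+R)$, which suffices if $R>c_0n^2/(12\pi^2)$. Otherwise, both $\kappa$ and all $\lambda_k$ with $R|k|^2>1/3$ are at least $4\pi^2D/n^2$. The function $y\mapsto y(1-Ry)$ increases on $[0,1/(3R)]$, so (a) gives $1/T_\rel=(1+\zeta)4\pi^2D/n^2$ with $|\zeta|\le4\pi^2R/n^2\le1/3$.
\end{proof}

\section{Eigenvalues in an arbitrary environment}\label{sec:general}
For $k\in\T^*$ let $\hat k_j=2\sin(k_j/2)$. Then $|\hat k_j|=|e^{ik_j}-1|$ and $|\hat k|^2\le|k|^2\le(1+C|k|^2)|\hat k|^2$.

\begin{lemma}\label{lem:var}
With $R_0=C(1+1/\kappa)$, for all $k\in\T^*$,
\[
 \frac{D_n|k|^2}{1+R_0|k|^2}\le\lambda_k\le D_n|k|^2 .
\]
\end{lemma}
\begin{proof}
Let $\chi$ attain the minimum in $Q(k)$, and take $g=e^{i\chi}$ in~\eqref{eq:form}. Since $|g|=1$ and $y\mapsto e^{iy}$ is $1$-Lipschitz, we get $\lambda_k\le Q(k)$.

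For the lower bound, let $g$ correspond to $f_k$. Write $g=a_k+g_1+ig_2$, with $g_1,g_2$ real and of mean zero. Put $c_j=\cos(k_j/2)$, $s_j=\sin(k_j/2)$ and $\nabla_jg=g\circ\theta_j-g$. The imaginary part of $e^{-ik_j/2}(e^{ik_j}g\circ\theta_j-g)$ is
\[
 I_j=\big(a_k\hat k_j+\nabla_jg_2\big)+\big(s_j(g_1+g_1\circ\theta_j)-(1-c_j)\nabla_jg_2\big).
\]
Let $I=\mu\cD(g_2)+\frac1{2d}\sum_j\nu[\eta(b_j)I_j^2]$. Then $I\ge\kappa\|g_2\|^2$, and $\lambda_k\ge I+\kappa\|g_1\|^2$ by~\eqref{eq:form}. Use $g_2$ as a test function in $Q(a_k\hat k)$. Since $2|s_j|\le|k_j|$ and $2(1-c_j)\le k_j^2$, the triangle inequality gives
\[
 a_k\sqrt{D_n}\,|\hat k|\le\sqrt I+|k|\,\|g_1\|+|k|^2\|g_2\|
 \le\Big(1+\frac{|k|^2}{\sqrt\kappa}\Big)\sqrt I+\frac{|k|}{\sqrt\kappa}\,\sqrt\kappa\,\|g_1\| .
\]
By Cauchy--Schwarz and $|k|\le\pi\sqrt d$,
\[
 a_k^2D_n|\hat k|^2\le\big(1+C(1+1/\kappa)|k|^2\big)\lambda_k .
\]
Add the inequality $(1-a_k^2)D_n|\hat k|^2\le|k|^2\lambda_k/\kappa$, and then replace $\hat k$ by $k$ at the cost of a larger $C$.
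\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:var} shows that $D_n>0$. It also shows that Proposition~\ref{prop:profile} applies with $D=D_n$, $c_0=1/2$ and $R=t_*+R_0\log n$. By~\eqref{eq:tstar}, $R\le C(t_*+\log n)$.
\end{proof}

We also need a lower bound that stays of the right order as $\mu\to0$. The argument is in the spirit of the comparison in~\cite{HS}. Let
\[
 D_-=\frac{\mu}{2(1+d\mu)\,\nu[1/\rho_{b_1}]},\qquad\text{so that}\qquad\frac{p_{\min}\,\bmu}{2(1+d)}\le D_-\le\mu .
\]

\begin{lemma}\label{lem:lower}
We have $D_n\ge D_-$, and $\lambda_k\ge D_-|\hat k|^2/(1+D_-|\hat k|^2/\kappa)$ for all $k\in\T^*$.
\end{lemma}
\begin{proof}
Let $g$ be any function of $\eta$. Let $G_j=v_j+z_j\,g\circ\theta_j-g$, where $v_j,z_j$ are constants with $|z_j|=1$, and write $\rho_j=\rho_{b_j}$. The $2d$ edges $b_j$ and $b_j-e_j$ are distinct, so translation invariance gives
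\[
 \cD(g)\ge\frac12\sum_j\nu\big[\rho_j(1-\rho_j)|\partial_{b_j}G_j|^2\big].
\]
Let $G_j^1$ be the value of $G_j$ with $b_j$ open. The conditional mean of $G_j$ given the other edges is $G_j^1-(1-\rho_j)\partial_{b_j}G_j$. By Cauchy--Schwarz,
\[
 |\nu(G_j)|^2\le\nu\Big[\frac{2d}{\rho_j}+\frac{2(1-\rho_j)}{\mu\rho_j}\Big]\;
 \nu\Big[\frac{\rho_j}{2d}|G_j^1|^2+\frac\mu2\rho_j(1-\rho_j)|\partial_{b_j}G_j|^2\Big].
\]
The first factor is at most $1/D_-$. Summing over $j$ gives
\[
 \mu\cD(g)+\frac1{2d}\sum_j\nu[\eta(b_j)|G_j|^2]\ge D_-\sum_j|\nu(G_j)|^2 .
\]
The choice $z_j=1$ gives $D_n\ge D_-$. The choice $v_j=0$, $z_j=e^{ik_j}$ gives $\lambda_k\ge D_-|\hat k|^2a_k^2\ge D_-|\hat k|^2(1-\lambda_k/\kappa)$.
\end{proof}

\section{Mixing of the environment}\label{sec:env}
The next lemma is essentially known. We include a proof because we need a rate that is uniform in $n$. The case $q\le1$ is a modified log-Sobolev inequality as in~\cite{CCCYZ}, which we derive with the polarization used in~\cite{CGZZ}. The case $q\ge1$ is the recursion of Martinelli and Olivieri~\cite{MO}, adapted to this model in~\cite{HSp,GS}.

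\begin{lemma}\label{lem:env}
Under the assumptions of Corollary~\ref{cor:all}, there is $C_*\ge1$ such that
\[
 \Delta_\env(t)\le C_*n^de^{-\mu t/C_*}\quad\text{for all }n,\mu,t.
\]
Consequently,
\begin{equation}\label{eq:fast}
 \kappa\ge\mu/C_*,\qquad t_*\le C(\log n)/\mu,\qquad\lambda_k\ge c\bmu|k|^2\quad\text{for all }k\in\T^* .
\end{equation}
\end{lemma}
\begin{proof}
The consequences follow from $e^{-\kappa t}\le2\Delta_\env(t)$ and Lemma~\ref{lem:lower}. For the main claim we may take $\mu=1$.

\emph{The case $q\le1$.} Let $r=|E|$. Form a set $\Sigma$ of size $r$ by adding to $\eta\sim\nu$ a uniformly chosen subset of size $r-|\eta|$ of a disjoint copy of $E$. Its generating polynomial is obtained from
\[
 \sum_{A\subset E}q^{-\mathrm{rank}(A)}z_0^{r-|A|}\prod_{e\in A}z_e
\]
by rescaling the variables and polarizing $z_0$. Here rank is taken in the graphic matroid. Br\"and\'en and Huh~\cite{BH} proved that this polynomial is Lorentzian for $0<q\le1$, that both operations preserve this property, and that Lorentzian polynomials are strongly log-concave.

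Let $\Sigma^-$ be $\Sigma$ with a uniformly chosen element deleted. For a strongly log-concave random set of size $r$ and any positive function $f$ of it, Cryan, Guo and Mousa~\cite{CGM} proved that $\Ent(\E[f\mid\Sigma^-])\le(1-1/r)\Ent(f)$. Equivalently, $\Ent(f)\le r\,\E[\Ent(f\mid\Sigma^-)]$. For every constant $y>0$,
\[
 \Ent(f)\le\E[f\log(f/y)-f+y]\le\E[(f-y)\log(f/y)].
\]
Apply this conditionally on $\Sigma^-$, to $f=f(\eta)$ and with $y=f(\Sigma^-\cap E)$. We obtain
\[
 \Ent_\nu(f)\le\nu\Big[\sum_{e\in\eta}\big(f(\eta)-f(\eta\setminus e)\big)\log\frac{f(\eta)}{f(\eta\setminus e)}\Big].
\]
Open edges close at rate at least $1-p_{\max}$. Hence the right side is at most $(1-p_{\max})^{-1}$ times the entropy dissipation, and relative entropy decays at rate $1-p_{\max}$. It is initially at most $Cn^d$, so Pinsker's inequality gives the claim.

\emph{The case $q\ge1$.} Use the same clocks and uniform variables for all processes. This coupling is monotone in the initial configuration and in the boundary conditions~\cite{Gr}. Let $\eta^+$ and $\eta^-$ start from all open and all closed, and let $\eta$ be stationary. Put $\delta(t)=\mathbb P(\eta_t^+(b_1)\ne\eta_t^-(b_1))$, so that $\Delta_\env(t)\le dn^d\delta(t)$. We claim that
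\begin{equation}\label{eq:rec}
 \delta(2t)\le Cr^d\delta(t)^2+Ce^{-cr}\quad\text{for all }r\ge1 .
\end{equation}

Suppose that $2r+2\le n$. With probability at most $Cr^d\delta(t)$, the configurations $\eta_t^\pm$ disagree somewhere in $\Lambda_r$. Given this, they disagree at $b_1$ at time $2t$ with probability at most $\delta(t)$. Otherwise both agree with $\eta_t$ in $\Lambda_r$. They then stay between the free and wired dynamics on $\Lambda_r$ started at time $t$ from the restriction of $\eta_t$. The law of this restriction lies between $\nu_r^0$ and $\nu_r^1$ in the stochastic order. So at time $2t$ the wired dynamics is dominated by $\nu_r^1$, and the free one dominates $\nu_r^0$. By~\eqref{eq:wsm} they disagree at $b_1$ with probability at most $Ce^{-cr}$. If $2r+2>n$, use the whole torus in place of $\Lambda_r$, and the second case contributes nothing. This proves~\eqref{eq:rec}.

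Put $u(t)=\log(1/\delta(t))$. Taking $r$ to be a large multiple of $u(t)$ gives $u(2t)\ge2u(t)-C\log u(t)$ whenever $u(t)\ge2$. Suppose that $u(t_0)$ exceeds a large constant $u_0$. Then $u_j=u(2^jt_0)$ satisfies $u_{j+1}\ge\frac32u_j$, so $\prod_j(1-C u_j^{-1}\log u_j)\ge1/2$. Therefore $u_j\ge2^{j-1}u_0$. As $\Delta_\env$ is nonincreasing, the claim follows once $t_0$ can be chosen independently of $n$.

To choose $t_0$, fix $r$ so that the right side of~\eqref{eq:wsm} is less than $e^{-u_0}/2$. For $n\ge2r+2$, the processes $\eta^\pm$ lie between the free dynamics on $\Lambda_r$ started from all closed and the wired one started from all open. These two finite chains converge to $\nu_r^0$ and $\nu_r^1$, which provides $t_0$. The finitely many remaining $n$ are absorbed in $C_*$.
\end{proof}

\section{The subcritical regime}\label{sec:sub}
In this section and the next, $(p,q)$ is subcritical, so Lemma~\ref{lem:env} applies. Also,~\eqref{eq:moments} holds. For $q<1$ this is the definition. For $q\ge1$ and $d\ge2$, Duminil-Copin, Raoufi and Tassion~\cite[Theorem~1.2]{DRT} proved that $\nu_r^1(0\leftrightarrow\partial\Lambda_r)\le e^{-cr}$. By comparison of boundary conditions the same bound holds under $\nu_n$ when $2r+2\le n$, and~\eqref{eq:moments} follows because $|\cC_0|\le n^d$. For $d=1$ it follows from domination by Bernoulli percolation with parameter $p_{\max}$.

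\subsection{Fourth moment of the displacement}
Write $N=|\cC_x(\eta)|$, and define the \emph{cluster average}
\[
 F_k(x,\eta)=\frac1N\sum_{y\in\cC_x(\eta)}e^{ik\cdot y}.
\]
It belongs to $H_k$, it does not change when the walker jumps, and $|F_k-w_k|\le|k|N$.

\begin{lemma}\label{lem:fourth}
For all $t$ and $\mu$, we have $\E|Y_t|^4\le C\min\{t+t^2,(1+\mu t)^2\}$.
\end{lemma}
\begin{proof}
We use forward and backward martingales, as in~\cite{LZ,NPSS}. Let $\mathcal G$ be the generator of $Z$, with rates $\mathcal G(z,z')$. For real $F$ put $\Gamma_r(z)=\sum_{z'\ne z}\mathcal G(z,z')|F(z')-F(z)|^r$. Let
\[
 M_t=F(Z_t)-F(Z_0)-\int_0^t\mathcal GF(Z_s)\,ds,
\]
and let $M_t^*$ be the same functional of the path reversed on $[0,t]$. By reversibility $M_t^*$ has the law of $M_t$, and $M_t-M_t^*=2(F(Z_t)-F(Z_0))$. The process $[M]_t-\int_0^t\Gamma_2(Z_s)\,ds$ is a martingale with second moment $t\,\E\Gamma_4$. So the Burkholder--Davis--Gundy inequality gives
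\begin{equation}\label{eq:LZ}
 \E|F(Z_t)-F(Z_0)|^4\le\E M_t^4\le C\big(t^2\,\E\Gamma_2^2+t\,\E\Gamma_4\big).
\end{equation}
Taking real and imaginary parts extends the outer inequality to complex $F$.

Let $k=(2\pi/n)e_1$, so that $|Y_t\cdot e_1|\le n|w_k(Z_t)-w_k(Z_0)|$. For $F=w_k$ we have $\Gamma_r\le|k|^r$, which gives the bound $C(t+t^2)$.

Now take $F=F_k$. An update of $e$ can change $F_k$ only if $e$ touches $\cC_x$, and there are at most $2dN$ such edges. The change is at most $2|k|N_e$, where $N_e=|\cC_x(\eta\cup e)|\ge N$. By Cauchy--Schwarz,
\[
 \Gamma_2^2+\mu\Gamma_4\le C\mu^2|k|^4\sum_{e\text{ touching }\cC_x}N_e^5 .
\]
The term indexed by $e$, including the condition that $e$ touches $\cC_x$, does not depend on $\eta(e)$. Inserting the factor $\eta(e)/p_{\min}$ therefore cannot decrease its expectation. Hence the sum has expectation at most $d\,p_{\min}^{-1}\nu[N^6]\le C$. Together with~\eqref{eq:LZ} and $\E|F_k-w_k|^4\le C|k|^4$, this gives the bound $C(1+\mu t)^2$.
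\end{proof}

\subsection{Eigenvalues from the mean squared displacement}
Given $n$, set $K=2C_*\log n$ and $T=K/\mu$. For every $n'\in[n,2n]$ define, with this same $T$,
\[
 \widetilde D_{n'}=\frac{V_{n'}(2T)-V_{n'}(T)}{2T}.
\]
Using two times will cancel the unknown factor $a_k^2$ in Lemma~\ref{lem:mode}.

\begin{lemma}\label{lem:twotimes}
There is $c_1>0$ such that the following holds for large $n$. On the torus of side $n'\in[n,2n]$, every frequency with $K|k|^2\le c_1$ satisfies
\[
 \lambda_k\le C\bmu|k|^2\qquad\text{and}\qquad\big|\lambda_k-\widetilde D_{n'}|k|^2\big|\le C\bmu K|k|^4 .
\]
\end{lemma}
\begin{proof}
Assume that $k\ne0$, so $|k|\ge1/n$. Let $L=\bmu T\le K$ and $t\in\{T,2T\}$. Lemma~\ref{lem:fourth} gives $V_{n'}(t)^2\le\E|Y_t|^4\le CLK$; use its second bound if $\mu\le1$ and its first if $\mu\ge1$. By symmetry, $\E(k\cdot Y_t)^2=V_{n'}(t)|k|^2$. For $c_1$ small, Taylor's formula gives $\gamma_k(t)\ge3/4$ and
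\[
 \log\gamma_k(t)=-\tfrac12V_{n'}(t)|k|^2+O(LK|k|^4).
\]
On the other hand, $e^{-\kappa T}\le n^{-2}$ and $1/\kappa\le T$ by~\eqref{eq:fast}. So Lemma~\ref{lem:mode} gives $0\le\gamma_k(t)-a_k^2e^{-\lambda_kt}\le n^{-2}\min\{1,\lambda_kT\}$, and hence
\[
 \log\gamma_k(t)=\log a_k^2-\lambda_kt+O(n^{-2}\lambda_kT).
\]
Subtracting the relations at $T$ and $2T$ and dividing by $T$, we get
\[
 \lambda_k\big(1+O(n^{-2})\big)=\widetilde D_{n'}|k|^2+O(\bmu K|k|^4).
\]
If $\mu\le1$, then $|\widetilde D_{n'}|\le CK/T=C\mu$, and the first claim follows. If $\mu\ge1$, it follows from $\lambda_k\le|k|^2$. The second claim follows because $n^{-2}\lambda_k\le C\bmu|k|^4$.
\end{proof}

\subsection{Comparing tori of different sizes}
\begin{lemma}\label{lem:local}
For large $n$ and all $n'\in[n,2n]$, we have $|\widetilde D_n-\widetilde D_{n'}|\le C\bmu n^{-2}$.
\end{lemma}
\begin{proof}
We first couple the environments, measuring time in units of $1/\mu$. Identify the box $\Lambda=[-n/3,n/3]^d$ in the two tori. Let $\eta$ be stationary on the torus of side $n$. On the torus of side $n'$, start $\eta'$ equal to $\eta_0$ on the edges of $\Lambda$ and closed elsewhere. Use the same clocks and uniform variables on the edges of $\Lambda$.

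By Lemma~\ref{lem:env}, there is $W_0=O(\log n)$ such that the law of $\eta'_{W_0}$ is within $n^{-4}$ of $\nu_{n'}$. Put $W=W_0+2K$. Then there is a stationary process $\eta''$ that equals $\eta'$ on $[W_0,W]$, except with probability $n^{-4}$.

Let $\ell=\lfloor n^{1/(2d+2)}\rfloor$ and $J=\lceil n/(20\ell)\rceil$. Call two edges \emph{near} if all their endpoints are within distance $2\ell$ of one another. A \emph{chain} is a sequence of updates of $\eta$ at increasing times in $[0,W]$, in which consecutive edges are near. Consider the following events.
\begin{itemize}
\item $A_1$: throughout $[0,W]$, every cluster of $\eta$ has at most $\ell$ vertices.
\item $A_2$: there is no chain of $J$ updates.
\end{itemize}
The configuration has law $\nu_n$ at time $0$ and after each update. Thus $A_1$ fails with probability at most $(1+dn^dW)\,n^d\,\nu_n(|\cC_0|>\ell)$, which is $O(n^{-4})$ by~\eqref{eq:moments}. The expected number of chains of $J$ updates is at most
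\[
 dn^d\,\frac{(C\ell^dW)^J}{J!}\le dn^d\Big(\frac{C\log n}{\sqrt n}\Big)^J=O(n^{-4}).
\]
We record two consequences of $A_1\cap A_2$.

First, $\eta$ and $\eta'$ agree on $[-n/6,n/6]^d$ throughout $[0,W]$. To see this, call an edge $e$ \emph{deep} if all edges near it lie in $\Lambda$. On $A_1$, the clusters of the endpoints of $e$ in $\eta\setminus e$ are determined by the edges near $e$. So an update of a deep edge gives the same result in both processes, unless they already disagree at another edge near it. There are no disagreements in $\Lambda$ at time $0$. Hence a disagreement in $[-n/6,n/6]^d$ can be traced backwards along a chain until we meet an edge that is not deep. This chain covers distance at least $n/6-O(\ell)$ in steps of at most $2\ell$, which contradicts $A_2$.

Second, a walker on $\eta$ that starts from $0$ at time $W_0$ stays in $[-n/7,n/7]^d$ until time $W$, however fast it jumps. Indeed, consider the successive updates that change the vertex set of its cluster. Two consecutive ones both touch the cluster that the walker occupies between them, so on $A_1$ they are near. They thus form a chain, and there are fewer than $J$ of them. The walker therefore stays within distance $2\ell(J+1)\le n/7$ of $0$.

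Now run walkers on $\eta$ and $\eta''$ from $0$ at time $W_0$, with the same clock and proposals, independent of the environments. Their displacements agree until time $W$, outside an event of probability $O(n^{-4})$ that depends only on the environments. Both displacements vanish if the clock does not ring, and their coordinates are at most $n$ in absolute value. Returning to the original time scale, for $t\le2T$ we obtain
\[
 |V_n(t)-V_{n'}(t)|\le Cn^{-4}\cdot n^2\cdot\min\{1,T\}.
\]
Since $\min\{1,T\}/T\le\bmu$, the lemma follows.
\end{proof}

\section{Completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:D}}\label{sec:complete}
Let $k_n=(2\pi/n)e_1$, and let $B_n=\lambda_{k_n}/|k_n|^2$ on the torus of side $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:twotimes} and~\ref{lem:local}, $|B_n-B_{n'}|\le C\bmu n^{-2}\log n$ for large $n$ and all $n'\in[n,2n]$. Summing over dyadic scales shows that $D=\lim_nB_n$ exists, and that
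\[
 |D-B_n|+|D-\widetilde D_n|\le C\bmu n^{-2}\log n .
\]
By~\eqref{eq:fast} and Lemma~\ref{lem:twotimes}, $c\bmu\le D\le C\bmu$. Nonzero frequencies have $|k|\ge1/n$, so Lemma~\ref{lem:twotimes} now gives
\[
 \big|\lambda_k-D|k|^2\big|\le CD|k|^4\log n\quad\text{whenever }K|k|^2\le c_1 .
\]
This is condition (a) of Proposition~\ref{prop:profile}, with $R$ a large multiple of $\log n$. Conditions (b) and (c) follow from~\eqref{eq:fast} and $D\le C\bmu$. The proposition gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) Fix $t$ and $\mu$, and let $k=k_n$ with $n\to\infty$. By Lemma~\ref{lem:mode}, $|\gamma_k(t)-e^{-\lambda_kt}|\le\lambda_k/\kappa$. The displacement is bounded by a Poisson variable of mean $t$, so $1-\gamma_k(t)=\frac12V_n(t)|k|^2+o(|k|^2)$. Also $1-e^{-\lambda_kt}=\lambda_kt+o(|k|^2)$. Therefore
\begin{equation}\label{eq:msd}
 |V_n(t)-2tB_n|\le2B_n/\kappa+o(1).
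\end{equation}
This step did not use subcriticality. Now use $B_n\to D\le C\mu$ and $\kappa\ge\mu/C_*$.

(ii) By~\eqref{eq:form}, $B_n$ is a minimum of functions $\mu\mapsto y\mu+y'$ with $y,y'\ge0$. So $B_n$ is nondecreasing and concave in $\mu$, and $B_n/\mu$ is nonincreasing. These properties pass to $D$. The limit $D_0$ is finite and positive because $c\bmu\le D\le C\bmu$.

(iii) Here constants depend only on $d$ and $q$. We have $\rho_{b_1}=\hat p$ unless another edge at the origin is open, an event of probability $O(p)$. Both values of $\rho_{b_1}$ are of order $p$. Hence $\nu[\rho_{b_1}^{\pm1}]=(1+O(p))(p/q)^{\pm1}$, uniformly in $n$. The lower bound on $D$ follows by letting $n\to\infty$ in Lemma~\ref{lem:lower} with $k=k_n$.

For the upper bound, take $k=k_n$ and $f=(1-\alpha)w_k+\alpha F_k$ with $\alpha=1/(1+d\mu)$. Then $\|f\|\to1$ as $n\to\infty$. Updates do not change $w_k$ and jumps do not change $F_k$, so $\cE(f)=(1-\alpha)^2\cE(w_k)+\alpha^2\cE(F_k)$. We have
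\[
 \cE(w_k)\le\frac{\nu[\rho_{b_1}]}{2d}|k|^2,\qquad
 \cE(F_k)\le\mu\sum_e\nu\big[\eta(e)\,|\partial_eF_k(0,\eta)|^2\big].
\]
Only open edges of $\cC_0$ contribute to the last sum. If $\cC_0=\{0,\pm e_j\}$, its single edge contributes at most $|k\cdot e_j|^2/4$, and each of these $2d$ events has probability at most $\nu[\rho_{b_1}]$. Larger clusters contribute at most $C|k|^2\nu[N^3;N\ge3]=O(p^2)|k|^2$, by domination by Bernoulli percolation with parameter $p_{\max}$. Thus
\[
 D\le(1+O(p))\frac p{2q}\Big(\frac{(1-\alpha)^2}d+\alpha^2\mu\Big)=(1+O(p))\frac p{2q}\,\frac\mu{1+d\mu}.\qedhere
\]
\end{proof}

\section{Proof of Corollary~\ref{cor:all}}\label{sec:cor}
\begin{proof}
(i) By Lemma~\ref{lem:reduce} and~\eqref{eq:fast}, for $t\ge3t_*$,
\[
 \Delta(t)\le\sum_{k\in\T^*\setminus\{0\}}e^{-c\bmu|k|^2(t-3t_*)}+Cn^{-2}.
\]
For large $n$ this is below $1/4$ when $t=3t_*+Cn^2/\bmu$, and $t_*\le C(\log n)/\mu$. For the finitely many remaining $n$, the state space is fixed, and the spectral gap is at least $c\bmu$ by Lemma~\ref{lem:mode} and~\eqref{eq:fast}. The bound follows in that case too.

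(ii) By~\eqref{eq:fast}, $t_*+\log n=o(n^2)$. Apply Theorem~\ref{thm:all}.

(iii) Fix $t$ and $\mu$. For $n\ge2r+2$, couple the stationary environment so that on $\Lambda_r$ it lies between the stationary free and wired dynamics. If these two disagree at an edge $e$ during $[0,t]$, then they do so at time $0$ or just after an update of $e$. This has probability at most
\[
 (1+\mu t)\big(\nu_r^1(e\text{ is open})-\nu_r^0(e\text{ is open})\big),
\]
which tends to $0$ as $r\to\infty$ by~\eqref{eq:wsm} and comparison of boundary conditions. So the law of the environment in any fixed space-time window converges in total variation as $n\to\infty$. The number of proposed jumps is an independent Poisson variable of mean $t$, and hence $V_n(t)$ converges.

By Lemma~\ref{lem:var}, $B_n-D_n\to0$. Then~\eqref{eq:msd} gives $\limsup_nD_n-\liminf_nD_n\le C/(\mu t)$. Letting $t\to\infty$ shows that $D_n$ converges, and the limit is positive by Lemma~\ref{lem:lower}.
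\end{proof}

\begin{thebibliography}{99}
\bibitem{ABF} L. Avena, O. Blondel and A. Faggionato. Analysis of random walks in dynamic random environments via $L^2$-perturbations. arXiv:1602.06322.
\bibitem{BMP} C. Boldrighini, R. A. Minlos and A. Pellegrinotti. Random walk in a fluctuating random environment with Markov evolution. In \emph{On Dobrushin's Way}, Amer. Math. Soc., 2000.
\bibitem{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.
\bibitem{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang. Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406.
\bibitem{CGZZ} X. Chen, H. Guo, X. Zhang and Z. Zou. Near-linear time samplers for matroid independent sets with applications. In \emph{APPROX/RANDOM}, 2024.
\bibitem{CGM} M. Cryan, H. Guo and G. Mousa. Modified log-Sobolev inequalities for strongly log-concave distributions. \emph{Ann. Probab.} 49, 2021.
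\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.
\bibitem{GGM} A. Galanis, L. A. Goldberg and X. Mifsud. Logarithmic mixing of random walks on dynamical random cluster models. arXiv:2605.06511.
\bibitem{GS} R. Gheissari and A. Sinclair. Spatial mixing and the random-cluster dynamics on lattices. arXiv:2207.11195.
\bibitem{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{HSp} M. Harel and Y. Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{HS} J. Hermon and P. Sousi. A comparison principle for random walk on dynamical percolation. \emph{Ann. Probab.} 48, 2020.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104, 1986.
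\bibitem{LS} A. Lelli and A. Stauffer. Mixing time of random walk on dynamical random cluster. arXiv:2209.03227.
\bibitem{LZ} T. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.
\bibitem{MO} F. Martinelli and E. Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. \emph{Comm. Math. Phys.} 161, 1994.
\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134, 2006.
\bibitem{PSoS} Y. Peres, P. Sousi and J. E. Steif. Mixing time for random walk on supercritical dynamical percolation. \emph{Probab. Theory Related Fields} 176, 2020.
\bibitem{PSS} Y. Peres, A. Stauffer and J. E. Steif. Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times. \emph{Probab. Theory Related Fields} 162, 2015.
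\bibitem{ZP} J. Zuo and Y. Peres. Sharp diffusivity bounds for random walk on dynamical percolation in high dimensions. arXiv:2612.47879.
\end{thebibliography}
\end{document}
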